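\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Edge-disjoint symmetric chain decompositions\\
from cyclic shifts of lattice paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A degree count shows that the $n$-cube has at most $\lfloor n/2\rfloor+1$
pairwise edge-disjoint decompositions into symmetric chains. Gregor, J\"ager,
M\"utze, Sawada and Wille conjectured that this bound is attained. We prove
their conjecture for all sufficiently large~$n$; the previous lower bound in
this range was five. The cycle lemma supplies the longest chains, and a
probabilistic argument supplies the others.
\end{abstract}

\noindent\emph{Key words:} cycle lemma, Dyck word, Boolean lattice, symmetric
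chain, perfect matching

\section{Background and main results}

We identify a subset of $[n]=\{1,\dots,n\}$ with its binary word, and hence
with a lattice path in which $1$ is a north step and $0$ is an east step. The
\emph{cube} $Q_n$ is the graph that joins two words if they differ in one
letter, and \emph{level}~$k$ consists of the $k$-element sets. We write $x+a$
and $x-a$ for $x\cup\{a\}$ and $x\setminus\{a\}$.

\begin{defn}
A \emph{symmetric chain} is a path in $Q_n$ consisting of one vertex from each
of the levels $k,k+1,\dots,n-k$, for some~$k$. A \emph{symmetric chain
decomposition} (SCD) is a partition of the vertices of $Q_n$ into symmetric
chains.
\end{defn}

De Bruijn, van Ebbenhorst Tengbergen and Kruyswijk~\cite{BTK} showed that an
SCD exists for every~$n$. How many SCDs can be chosen with no edge in common?
Each of them uses an upward edge at every vertex of level $\lceil n/2\rceil-1$,
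so the answer is at most
\[
t=\lfloor n/2\rfloor+1 .
\]
Gregor, J\"ager, M\"utze, Sawada and Wille~\cite{GJMSW} conjectured that the
answer is exactly~$t$, and checked this for $n\le7$. Shearer and
Kleitman~\cite{SK} had constructed two edge-disjoint SCDs, and Spink~\cite{Sp}
three for $n\ge24$. Four are found in~\cite{GJMSW} for $n\ge12$. The best
bounds we know of are due to D\"aubel, J\"ager, M\"utze and
Scheucher~\cite{DJMS}: five for $n\ge90$, and six when $11$ divides~$n$. Our
main result is the following.

\begin{thm}\label{thm:main}
For all sufficiently large $n$, the cube $Q_n$ has $\lfloor n/2\rfloor+1$
pairwise edge-disjoint symmetric chain decompositions.
\end{thm}

The difficulty lies in the symmetry. K\"onig's edge-coloring theorem provides
$t$ disjoint matchings between any two adjacent levels, but does not make a
chain stop at both ends at the same time. One would like to build the lower
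half and mirror it. Complementation is of no use for this, because no chain
contains both a nonempty proper subset and its complement.

We obtain a mirror from two devices that Chapman, Chow, Khetan, Moulton and
Waters~\cite{CCKMW} use to count paths avoiding a staircase. One cuts a path
at a step and interchanges the two pieces. The other is the cycle lemma of
Dvoretzky and Motzkin~\cite{DM} and Raney~\cite{Ra}.

\begin{defn}
Let $x$ lie on level $k<n/2$ and let $a\notin x$. Write $x=(\rho,0,\sigma)$,
where the displayed $0$ is in position~$a$. We call $a$ \emph{free} if every
terminal segment of $(\sigma,\rho)$ has at least as many $0$'s as $1$'s. Let
$\psi(x)$ be the union of $x$ with its set of free positions.
\end{defn}

\begin{thm}\label{thm:mirror}
Let $x$ lie on level $k<n/2$.
\begin{enumerate}
\item There are exactly $n-2k$ free positions, and $\psi$ is a bijection from
level $k$ to level $n-k$.
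\item If $k+1<n/2$, if $a$ is free, and if $a^+$ is the next free position in
cyclic order, then $\psi(x+a)=\psi(x)-a^+$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:outer}
If $K\le n/4$, then levels $0,\dots,K$ have $t$ edge-disjoint partitions into
ascending paths that end on level~$K$, whose images under $\psi$ are $t$
edge-disjoint partitions of levels $n-K,\dots,n$ into paths.
\end{cor}

We claim no novelty for the map~$\psi$. It is a cyclic form of the
Greene--Kleitman bracketing~\cite{GK}, versions of which appear in \cite{HS}
and~\cite{MMN}. See also Pikhurko's partition of the \emph{edges} of $Q_n$ into
symmetric chains~\cite{Pi}. What matters here is that $x\subset\psi(x)$, so that
each path in Corollary~\ref{cor:outer} can be joined to its image. This
disposes of the outer levels, where successive levels differ too much in size
for our probabilistic estimates.

We grow the remaining chains from the middle outward, choosing at random which
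of them stop. This leaves the task of packing perfect matchings with
\emph{different} prescribed vertex sets. We use the method of
R\"odl~\cite{Ro}, in a weighted form modeled on Kahn's~\cite{Kahn}, to find most
of each matching, and flows to complete it. The flows come from comparison by
paths, as in Jerrum and Sinclair~\cite{JS}. Near the middle almost no edge can
be spared, and there we arrange for the last matchings to share their vertex
sets, so that K\"onig's theorem applies.

Our threshold for $n$ is enormous, and the conjecture remains open between
$n=8$ and that threshold. We also do not know whether the SCDs in
Theorem~\ref{thm:main} can be made almost orthogonal in the sense
of~\cite{Sp}. An explicit construction would be very welcome.

\section{Proofs of Theorem \ref{thm:mirror} and Corollary \ref{cor:outer}}

\begin{proof}[Proof of Theorem \ref{thm:mirror}]
Cancel cyclically adjacent pairs $10$ until no $1$ remains. This shows that,
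up to a cyclic shift,
\[
x=0u_1\,0u_2\cdots0u_h,\qquad h=n-2k,
\]
where each $u_j$ is a Dyck word (with $1$ opening and $0$ closing). The $h$
displayed zeros are free. A zero inside $u_j$ is not free, since the part of
$u_j$ before it has more $1$'s than $0$'s. Thus $\psi(x)=1u_1\cdots1u_h$. In this
word, the displayed $1$'s are exactly those for which cutting and interchanging
gives a word whose initial segments all have at least as many $1$'s as $0$'s.
Hence $\psi$ is injective, and the two levels have the same size.

For part (2), let $a$ be the first displayed zero. In $x+a$ the word
$u_h\,1u_10u_2$ is a Dyck word. So the free positions of $x+a$ are those of $x$
other than $a$ and~$a^+$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:outer}]
For $k<K$, join each $x$ on level $k$ to the sets $x+a$ with $a$ free. The lower
vertices have degree $n-2k\ge t$, and the upper ones have degree at most
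$k+1\le n-2k$. K\"onig's theorem gives $t$ disjoint matchings that cover
level~$k$. The $i$th partition is formed by the $i$th matchings for all~$k$. By
Theorem~\ref{thm:mirror}, $\psi$ maps these edges injectively to edges.
\end{proof}

\section{Four lemmas on weighted layers}

From now on $n$ is large and implied constants are absolute. Put
\[
\ep_j=n^{-100^{\,j-9}}\quad(1\le j\le8),\qquad K=\lceil\ep_1n\rceil .
\]
Thus $\ep_{j+1}=\ep_j^{100}$ and $\ep_8=n^{-1/100}$.

We use the following form of the local lemma~\cite{AS}. Let each event $A$
depend on $|A|$ members of a set of independent variables, and let
$0<z\le\frac12$. Suppose that for each variable, the events depending on it
satisfy
\begin{equation}\label{eq:lll}
\sum_A \Pr(A)\,e^{2z|A|}\le z.
\end{equation}
Then some outcome avoids all the events. We call events \emph{unlikely} if
their probabilities are uniformly $n^{-\omega(1)}$. A family is \emph{local} if
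each member involves $n^{O(1)}$ variables and each variable is involved in
$n^{O(1)}$ members. A local family of unlikely events can therefore be avoided,
and this is what we mean when we say that we \emph{may assume} a property of a
random choice.

Concentration always comes from Freedman's inequality~\cite{Fr}: for a
martingale with increments at most $b$, it is unlikely that the conditional
variances sum to at most $v$ while the deviation exceeds $(b+\sqrt v)\log^2n$.
We also use bipartite \emph{integrality}: if edge weights in $[0,1]$ have
integer sums at all vertices, then some subgraph has those degrees, contains
every edge of weight~$1$, and contains no edge of weight~$0$.

Fix $k$ with $K\le k<n/2$. The \emph{layer} $G$ is the graph induced on
$V=X\cup Y$, where $X$ is level $k$ and $Y$ is level $k+1$. Put
\[
D=n-k,\qquad \theta_0=|X|/|Y|=(k+1)/D .
\]
For a real function $\phi$ on edges, let $\partial\phi(v)=\sum_{e\ni v}\phi(e)$.
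A function $b$ on $V$ is \emph{balanced} if its sums over $X$ and $Y$ agree, and
then we put
\[
\|b\|=\min\{\max_e|\phi(e)| : \partial\phi=b\}.
\]
The \emph{wide averages} of $b$ are its averages over the sets
$\{x\in X:x\supset z\}$ and $\{y\in Y:y\supset z\}$ with $|z|=k-10$. We call $b$
\emph{noise} if $b=O(n^{-1/4})$ and its wide averages are $O(n^{-2})$.

Given a ball of radius $40$ in $Q_n$ and at most three vertices in it, consider
the permutations of $[n]$ that fix each of these vertices. A \emph{patch} is
the orbit, under such a group, of a vertex or edge of $G$ in the ball, provided
that the orbit has at least $k/2$ elements. For example, the neighbors of a
vertex form a patch. A set is \emph{$\ep$-thin} if it contains at most a
fraction $\ep$ of every patch. It is \emph{negligible} if it has $O(\log^2n)$
elements in each ball of radius~$40$. Either the lower or the upper ends of a
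patch of edges form a patch. So the edges with both ends in an $\ep$-thin set
form an $\ep$-thin set.

\begin{lem}\label{lem:norm}
\begin{enumerate}
\item If $b$ is balanced, $|b|\le\beta$, and its wide averages are at most
$\beta/n$ in absolute value, then $\|b\|=O(\beta/k)$. In particular, balanced
noise has norm at most $n^{-6/5}$.
\item If $|\phi|\le1$ and $\phi$ has $\ep$-thin support, then
$\|\partial\phi\|\le5\ep$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\langle b,g\rangle=\sum_Xbg-\sum_Ybg$ and
$\mathcal E_H(g)=\sum_{xy\in E(H)}|g(x)-g(y)|$. By linear programming duality,
$b=\partial\phi$ with $\phi$ supported on $H$ and $|\phi|\le c$ if and only if
$\langle b,g\rangle\le c\,\mathcal E_H(g)$ for all~$g$.

Suppose each $v\in V$ is joined to a random $v'$ by a path of length at most
$\ell$, according to a rule invariant under permutations of~$[n]$. All edges
are then used equally, so
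$\sum_v\mathbb E|g(v)-g(v')|\le2\ell\,\mathcal E_G(g)/k$. If $\bar g$ is the mean
of $g$ on~$Y$, this gives
\begin{equation}\label{eq:poincare}
\sum_{v\in V}|g(v)-\bar g|\le 2n\,\mathcal E_G(g)/k .
\end{equation}
Let $\Phi$ be the averaging operator that passes to a random $(k-10)$-subset
and then to a random superset of the original size. The same principle gives
$\sum|g-\Phi g|\le44\,\mathcal E_G(g)/k$. Part (1) now follows from
$\langle b,g\rangle=\langle b,g-\Phi g\rangle+\langle\Phi b,g-\bar g\rangle$.

Each edge lies on $k(D-1)$ hexagons of~$G$. To \emph{reroute} $\phi$, replace
each edge by the alternating sum of the other five edges of a hexagon through
it, averaged over these hexagons. This preserves $\partial\phi$. As a hexagon
through $e$ varies, each of its other five edges is uniformly distributed on a
patch. So the new value at $e$ is at most $5\ep$ in absolute value.
\end{proof}

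\begin{defn}
A subgraph $H$ of $G$ is \emph{$\lambda$-rich} if the following hold.
\begin{itemize}
\item[(a)] Every vertex of $H$ in $Y$ has degree at least $\lambda k$ in $H$.
\item[(b)] If $|z|=k-1$ and $z+a$, $z+a'$ are distinct vertices of $H$, then for
at least $\lambda n$ elements $c$, the graph $H$ contains the path
$z+a,\ z+a+c,\ z+c,\ z+a'+c,\ z+a'$.
\item[(c)] If $|z|=k-2$ and $a,a'\notin z$ are distinct, then for at least
$\lambda n$ elements $c$, both $z+a+c$ and $z+a'+c$ are vertices of~$H$.
\end{itemize}
A weighted graph is \emph{well connected} if every set $U$ of at most half its
vertices is joined to the rest by weight at least $n^{-4}|U|$.
\end{defn}

Deleting $o(1)$-thin sets of vertices and edges from $G$ leaves a
$\frac13$-rich graph.

\begin{lem}\label{lem:rich}
Let $H$ be $\lambda$-rich.
\begin{enumerate}
\item Every balanced $b$ supported on $V(H)$ equals $\partial\phi$ for some
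$\phi$ supported on $H$ with $\phi=O(\lambda^{-4}\|b\|)$.
\item If $\lambda\ge\ep_8$, then $H$ is well connected under any weights that
are at least $1/n$. This remains true if we attach further vertices of $G$,
each joined to $H$ by at least one edge of such weight.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) it suffices, by duality, to extend any function $g$ on $V(H)$ to $V$ so
that $\mathcal E_G=O(\lambda^{-4}E)$, where $E=\mathcal E_H(g)$. Let
$A=V(H)\cap X$. For $|z|=k-1$, let $g(z)$ be the mean of $g$ over the members
of $A$ containing~$z$. There are at least $\lambda n$ of them, by (c). An edge
lies on at most $4kn$ of the paths in (b), so
\[
\sum_{z\subset x\in A}|g(x)-g(z)|\le\frac{4kE}{\lambda^2n}.
\]
The same count one level lower, using (c), gives
\[
\sum_{|z\cap z'|=k-2}|g(z)-g(z')|\le\frac{16k^2E}{\lambda^3n}.
\]
For $v\in V$ let $g^*(v)$ be the mean of $g(z)$ over the $(k-1)$-sets
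$z\subset v$. Then $|g^*(x)-g^*(x+a)|$ is at most the mean of
$|g(z)-g(z-c+a)|$ over the $k(k-1)$ pairs with $c\in z\subset x$. Each pair
$(z,z')$ arises from at most $n$ edges, so
$\mathcal E_G(g^*)=O(\lambda^{-3}E)$.

The first display also gives $n\sum_A|g-g^*|=O(\lambda^{-2}E)$. Comparing each
$y\in V(H)\cap Y$ with its neighbors in $H$, and using (a), we get
$(k+1)\sum_y|g(y)-g^*(y)|=O(\lambda^{-4}E)$. So we may extend $g$ by~$g^*$.

For (2), apply \eqref{eq:poincare} to the extension of an indicator function.
It shows that a cut with $m$ edges has at most $\sqrt n\,m$ vertices of $H$ on
one of its sides. That side has at most $m+n^{3/2}m$ attached vertices.
\end{proof}

We shall often use the following \emph{sampling estimates}. Retain vertices and
edges independently, and let $w$ be a fixed edge function with
$|w|\le n^{-0.99}$. For each $v$, sum $w$ over the retained edges from $v$ to
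retained vertices, and subtract the expectation. We may assume that the result
is noise, both on $V$ and when restricted to the retained vertices. Indeed,
each value has variance $O(n^{-0.98})$. A wide average runs over
$N=\Omega(n^{10})$ vertices, each variable affects their sum by $O(n^{0.01})$,
and these effects total $O(n^{0.01}N)$. Further, suppose we sample a
$\lambda$-rich graph with probabilities at least $p$ for vertices and $q$ for
edges, where $\lambda p^3q^4\ge\ep_8$. We may then assume that the result is
$(\lambda p^3q^4/2)$-rich, since each of (a), (b), (c) counts independent
events.

\begin{lem}\label{lem:round}
Fix $0<c\le\frac12$ and let $d=n^c$. Let $W_1,\dots,W_m\subset V$ with $m\le n$,
and let $R^0,R^1,R^2$ be disjoint sets of edges. For all $i$ and $a$, let
$w_i^a$ be a well connected fractional perfect matching of $W_i$ supported
on~$R^a$. If $\sum_iw_i^a(e)\le1/d$ for all $a$ and $e$, then the $W_i$ have
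edge-disjoint perfect matchings in $R^0\cup R^1\cup R^2$.
\end{lem}

\begin{proof}
We first show that sampling errors can be corrected in any suitable graph
fixed beforehand. Let $u\ge0$ be a weighting on $W_i$ with $u\le2/d$ and
$1\le\partial u\le4$, well connected with $n^{-15}$ in place of $n^{-4}$. Let
$\xi(e)\in[0,2/d]$ be independent variables on the edges inside $W_i$, with
$\partial\mathbb E\xi\le2$. We claim we may assume that
\begin{equation}\label{eq:fresh}
\nu:=\partial(\xi-\mathbb E\xi)=\partial\phi
\quad\text{for some $\phi$ with }|\phi|\le o(1)\,u .
\end{equation}
Put $T\nu(v)=\sum_{v'}u(vv')\nu(v')/\partial u(v')$. Then $\nu+T\nu$ is the
image under $\partial$ of a function bounded by $2u\max|\nu|$, and every power
of $T$ has row sums at most~$4$.

In a walk of length $q$ from $v$ to $v'$ in the cube, at least half the steps
use a direction that was used earlier or in which $v$ and $v'$ differ. Hence the
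entries of $T^q$ are at most $4\cdot2^q(4q/d)^{q/2}$, which is below $n^{-50}$
for a suitable constant~$q$. So we may assume that $\nu=o(1)$ and
$|T^q\nu|\le n^{-20}$. By the max-flow min-cut theorem, $T^q\nu$ is the image
under $\partial$ of a function bounded by $n^{-5}u$. Telescoping proves
\eqref{eq:fresh}.

For $a=0$ and then $a=1$, let each $e\in R^a$ choose at most one index, choosing
$i$ with probability $dw_i^a(e)$. Fix $i$, let $A_a$ be the graph of edges
choosing it, and put $f_a=\one_{A_a}/d$. We may assume that all degrees of $A_a$
lie in $[d/2,2d]$. By \eqref{eq:fresh} we may also assume that
$\partial f_a=1+\partial\phi_a$ with $|\phi_a|\le o(1)\,w_i^2$.

We impose one more condition on $A_1$, in the spirit of Karger's cut
sampling~\cite{Kar}. A subgraph of the cube with minimum degree $\delta$ has at
least $2^\delta$ vertices. So $W_i$ can be partitioned into \emph{cells} that
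are connected in $A_0$ and have between $n^7$ and $n^8$ vertices. Let $U'$ be a
union of $\ell$ cells with $|U'|\le|W_i|/2$. The probability that fewer than
$n^{-4}|U'|$ edges of $A_1$ leave $U'$ is at most $\exp(-n^3\ell/8)$. There are
at most $2^{n\ell}$ such unions, and each event involves at most $\ell n^9$
variables. Thus \eqref{eq:lll} allows us to avoid these events too.

It follows that at least $n^{-14}|U|$ edges of $A_0\cup A_1$ leave any $U$ with
$|U|\le|W_i|/2$. This is clear if $U$ splits at least $n^{-14}|U|$ cells.
Otherwise the union $U'$ of the cells inside $U$ omits at most $n^{-6}|U|$ of
its vertices, and we apply the bound for~$U'$.

Finally put $w'=w_i^2-(\phi_0+\phi_1)/2$, and let $e\in R^2$ choose $i$ with
probability $dw'(e)/2$. Let $f_2$ be $2/d$ times the indicator of the edges
choosing~$i$. By \eqref{eq:fresh} with $u=f_0+f_1$, we may assume that
$\partial(f_2-w')=\partial\phi_2$ with $|\phi_2|\le o(1)(f_0+f_1)$. Then
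$(f_0+f_1)/4+(f_2-\phi_2)/2$ is a fractional perfect matching of $W_i$ on the
edges that chose~$i$. Integrality completes the proof.
\end{proof}

\begin{lem}\label{lem:nibble}
There is a number $\zeta=\zeta(n)=1-O(\ep_8)$ with the following property. Take
a system of triples in which every point is in at most $n$ triples and any two
triples share at most one point. Give the triples weights in $[0,n^{-0.99}]$, so
that the total weight $d(v)$ at each point is at most $1+\ep_8$. Given any local
family of functions $a$ from points to $[0,1]$, there is a set of disjoint
triples such that, for each~$a$,
\[
\Bigl|\sum_{v\text{ covered}}a(v)-\zeta\sum_va(v)d(v)\Bigr|
\le n^{1/20}\Bigl(1+\sqrt{\textstyle\sum_va(v)}\Bigr).
\]
\end{lem}

\begin{proof}
Put $\gamma=\ep_8$ and $\Delta_\tau=(1+\gamma)e^{\tau(\gamma+\gamma^2)}$. We run
rounds $0\le\tau<\gamma^{-1}\log(1/\gamma)$, keeping the weight at each
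surviving point at most $\Delta_\tau=O(1/\gamma)$.

In round $\tau$, give each surviving triple $h$ a Poisson clock of rate
$\lambda_h=\gamma w(h)/\Delta_\tau$, where $w$ is the current weight. Give each
surviving point a private clock that brings the total rate at that point
to~$\gamma$. Run the clocks for unit time, and delete every point at which a
clock rings. A triple $h$ survives with probability $e^{-3\gamma+2\lambda_h}$,
and if it does we divide its weight by this probability. If the clock of $h$
rings and no other clock at its points does, we select $h$ with probability
$\lambda_h/(e^{3\lambda_h}-e^{2\lambda_h})$. Thus $h$ is selected with
probability exactly $\lambda_he^{-3\gamma}$.

All weights remain $O(n^{-0.96})$. Given that a point survives, its new weight
has mean at most $e^\gamma\Delta_\tau$, and one clock affects at most three of
its triples. Exposing the clocks in turn gives total variance
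$O(n^{-0.96}\Delta_\tau)$. So we may assume that the new weight is at most
$\Delta_{\tau+1}$.

Fix $a$, and write $A=\sum_va(v)$, $a(h)=\sum_{v\in h}a(v)$ and
$W_\tau=\sum_hw(h)a(h)$. The mean of $W_{\tau+1}$ is exactly $W_\tau$. The
increments are $O(\Delta_\tau)$, and the total variance is
$O(\Delta_\tau W_\tau)=O(\Delta_\tau^2A)$. So we may assume in every round that
$|W_{\tau+1}-W_\tau|\le n^{0.011}(1+\sqrt A)$.

The sum of $a(h)$ over the triples selected in round $\tau$ has mean
$\gamma e^{-3\gamma}W_\tau/\Delta_\tau$, and its increments are $O(1)$. Apart
from its own triple, a ringing clock changes the conditional mean by at most
$a(h)$ for each triple $h$ meeting it that has already rung, and by at most
$\lambda_ha(h)$ for each unexposed one. The total variance is therefore
$O(A+\sum_{h\text{ rings}}a(h))$, which is $O(A+\log^2n)$ outside an unlikely
event. Summing over the rounds proves the lemma, with
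$\zeta=\gamma e^{-3\gamma}\sum_\tau\Delta_\tau^{-1}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We refer to the $t$ decompositions as \emph{colors}.

\subsection*{The long paths}

Put $M=\binom nK$ and $h=n-2K$. For each $x$ on level $K$, choose a uniformly
random injection from the colors to the $h$ free positions of~$x$. If color $i$
receives $a$, its \emph{long path} from $x$ to $\psi(x)$ adds $a$ first and
$a^+$ last. It adds the other free positions according to an independent random
ordering of~$[n]$. All first edges are distinct, and so are all last edges.

For $K<k\le n/2$, the expected number of long paths of one color through a given
vertex on level $k$ is at most
\[
p_k=\binom kK\Big/\binom{h-1}{k-K}
=\prod_{\ell=K}^{k-1}\frac{\ell+1}{n-K-1-\ell}.
\]
For an upward edge from that vertex the bound is $O(p_k/n)$. Since $\psi$ is a
bijection, the same bounds hold in the upper half of the cube. We have
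$\sum_kp_k=O(\ep_1)$, and there is a constant $L$ such that $p_k\le n^{-200}$
for $K+L\le k\le n/2$. We claim that the following can be arranged.
\begin{itemize}
\item[(L1)] Long paths of the same color are disjoint. No two long paths share
an edge, or a vertex on levels $K+L,\dots,n-K-L$.
\item[(L2)] Prescribe a family of $[0,1]$-valued functions of colored paths,
with each path in $n^{O(1)}$ of their supports. Then the sum of each function
over the long paths is $O(\mu+\log^2n)$, where $\mu$ is its expectation.
\end{itemize}

We use the local lemma for independent random permutations \cite{ES,HaS}. It
concerns events that prescribe some of their values, two events being adjacent
if they involve a common argument or a common value of one permutation. It says
that all the events can be avoided if there are $z_A\in(0,1)$ with
$\Pr(A)\le z_A\prod_{B\sim A}(1-z_B)$.

A \emph{choice} specifies $x$, $i$, $a$ and the ordering. Since $h-t\ge h/3$,
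any $m$ choices occur together with at most $3^m$ times the product of their
probabilities. For an event consisting of $m$ choices, put $z_A=e^m\Pr(A)$. It
suffices that these numbers sum to at most $\frac14$ over the events involving
any given $(x,i)$, and over those involving any given $(x,a)$. In either case
the choices involving it have total probability at most~$1$.

Pairs of choices violating (L1) contribute $O(\ep_1)$. For (L2), a dyadic
decomposition reduces us to indicator functions. We forbid every set of $m+1$
choices in the support, where $m=\lceil100\mu+\log^2n\rceil$. As
$(3e\mu)^m/m!\le2^{-m}$, these events contribute $o(1)$. This proves the claim.

In a layer with $k>K$, let $P_i$ be the set of vertices on long paths of
color~$i$, let $P=\bigcup P_i$, and let $J$ be the set of edges on long paths. By
(L2), $P_i$ and $J$ are $O(\ep_1)$-thin, and each vertex is on $O(\ep_1n)$ long
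paths. If $k\ge K+L$, then $P$ and $J$ are negligible. One further use of (L2)
appears below.

\subsection*{Reduction to one layer}

It suffices to find $t$ edge-disjoint partitions of levels $K+1,\dots,n-K-1$
into symmetric chains, each including the interiors of the long paths of its
color. We can then add the end edges of the long paths, and attach at $x$ and
$\psi(x)$ a path from Corollary~\ref{cor:outer} and its image.

Suppose we have such partitions of levels $k+1,\dots,n-k-1$, where $k>K$.
Complementation identifies the next layer above with a second copy of~$G$. Call
a chain \emph{open} if it reaches level $k+1$ and is not part of a long path. In
each color we must \emph{stop} exactly $|Y|-|X|$ open chains. The proportion that
continue is
\[
\theta=\frac{|X|-M}{|Y|-M}\ge\frac{\ep_1}2 .
\]
The ends of the stopped chains are the \emph{holes} of that color. Let $V_i$ be
$V$ with $P_i$ and the holes of color $i$ removed. Our task is to choose the
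stopped chains so that, in each copy of $G$, \emph{the sets $V_1,\dots,V_t$ have
edge-disjoint perfect matchings avoiding~$J$.} We describe one copy. All random
choices other than the stopping are made independently in the other.

The induction starts with the same task for a middle layer, with only one copy,
no holes, and $\theta=1$. This is clear for odd~$n$. For $n=2m$, use the middle
layer of the cube on $[n]\cup\{\infty\}$. A perfect matching of it either joins
an $m$-set $y\subset[n]$ to $y+\infty$, or joins $y$ to some $x'\supset y$ and
$y+\infty$ to some $x+\infty$ with $x\subset y$. These cases give the chains
$(y)$ and $(x,y,x')$, and we prescribe the edges that correspond to the long
paths.

Put $s=D-t$ and $j=t-k-1$. In the starting layer $s=j=0$. In the others
$j-1\le s\le j$ and $s\ge1$, so that $s+j\ge\frac32j$. We call the layer
\emph{tight} if $s<10\ep_6D$.

\subsection*{Fractional solutions}

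We shall specify a set $I$ of \emph{ordinary} colors, which contains all colors
unless the layer is tight. For $i\in I$ we need edge weights $w_i$ with these
properties.
\begin{itemize}
\item[(W1)] We have $w_i=(1+o(1))/D$ on a graph obtained from $G-P_i$ by
deleting an $o(1)$-thin set of edges that includes $J$. Elsewhere $w_i=0$.
\item[(W2)] We have $\partial w_i=1$ on $X\setminus P_i$ and
$\partial w_i=\theta$ on $Y\setminus P_i$.
\item[(W3)] The sum $m(e)=\sum_{i\in I}w_i(e)$ is zero or lies in
$[\frac13,1-3\ep_6]$.
\end{itemize}

Suppose first that the layer is not tight. Start with the weight $1/D$ on
$G-P_i-J$, and let $b$ be the amount by which (W2) falls short. If $k\ge K+L$,
then $b$ is noise. Lemmas~\ref{lem:norm} and~\ref{lem:rich} correct it with
changes of size $O(n^{-6/5})$, and (W3) follows from $s\ge10\ep_6D$.

If $k<K+L$, then $t/D=\frac12+o(1)$, and it suffices to prove $\|b\|=o(1/D)$. Let
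$N_v$ be the uniform distribution on the neighbors of~$v$. For a long path $\pi$
of color $i$ that starts at $x_0$ and crosses $G$ along $xy$, let $\mu_\pi$ be
the uniform distribution on the members of $Y$ containing $x_0$, and put
\[
b_\pi=\theta(N_x+N_y)+(1-\theta)(N_x-\mu_\pi).
\]
We have $\sum_\pi\mu_\pi=(M/|Y|)\one_Y$ and $\theta_0-\theta=(1-\theta)M/|Y|$.
Counting the deleted edges now gives
\[
b=\sum_\pi b_\pi+(\theta_0-\theta)\sum_{y\in P_i\cap Y}(\one_{\{y\}}+N_y)
+\frac1D\,\partial\bigl(\one_{J\cap E(G-P_i)}-\one_{E(G[P_i])}\bigr).
\]
The second term has norm at most $(\theta_0-\theta)/(k+1)=O(\ep_1/D)$. The third
has norm $O(\ep_1/D)$ by Lemma~\ref{lem:norm}(2).

To express $b_\pi$ as $\partial\phi_\pi$, we average paths with alternating
signs. For $N_x+N_y$, join a random $x+a$ to a random $y-c$ through $x+a-c$ and
$y+a-c$. (In the degenerate cases, which have probability $O(1/k)$, use a random
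shortest path.) For $N_x-\mu_\pi$, choose $y'$ from $\mu_\pi$ and $c\in x_0$
uniformly. Go from a random $x+a$ to $x+a-c$, then by a random shortest path to
$y'-c$, and then to~$y'$.

These paths have bounded length and visit any given vertex with probability
$O(1/k)$. Now reroute as in Lemma~\ref{lem:norm}. Two adjacent edges share at
most a fraction $1/k$ of their hexagons, and two nonadjacent edges share at most
one hexagon. We obtain $\phi_\pi$ with
\[
\sum_e|\phi_\pi(e)|=O(1),\qquad \max_e|\phi_\pi(e)|=O(k^{-2}).
\]
The construction commutes with permutations of $[n]$ and depends on at most $L$
initial steps of~$\pi$. Their distribution is at most twice the uniform one. So
$\sum_\pi|\phi_\pi(e)|$ has expectation $O(M/|E(G)|)=O(\ep_1/D)$. By (L2) it is
$O(\ep_1/D+k^{-2}\log^2n)=o(1/D)$, as required.

\subsection*{Preparing a tight layer}

Some random sets below must have an exact size, which differs from the expected
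size by at most a fraction $n^{-150}$ of the ground set. We always achieve this
as follows. Implement each coin by comparing a uniform variable with a
threshold. Cut the ground set into blocks of about $n^{300}$ elements. With the
thresholds shifted by $\pm n^{-100}$, we may assume that the density in each
block is within $n^{-110}$ of its mean. Some intermediate shift then gives the
exact size. We may also assume that the elements affected by such shifts form a
negligible set, so none of our estimates changes.

Now let the layer be tight. Set aside three groups of $r=\lceil\ep_2n\rceil$
\emph{special} colors, and let $I$ consist of the others. Our first experiment
has three parts.
\begin{enumerate}
\item Choose disjoint \emph{zones} $Z_1,Z_2,Z_3$. A vertex of $X$ joins each
with probability $\ep_1$, and a vertex of $Y$ joins each with probability
$\beta=1-\theta_0(1-\ep_1)$. If $i$ is in group $g$, move $P_i$ into~$Z_g$.
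Adjust the thresholds on $X$ so that $|X\setminus Z_g|=|Y\setminus Z_g|$.
\item If an open chain has a color in group $g$ and both its ends lie in (the
two copies of) $Z_g\setminus P$, stop it with probability $(1-\theta)/\beta^2$.
Adjust to the exact number.
\item Put each edge outside $J$ into at most one of four sets $R^0,R^1,R^2,S$,
with probabilities $\ep_1,\ep_1,\ep_1,\ep_5$.
\end{enumerate}

Let $i$ be in group $g$, and give weight $1/(\ep_1^2(k+1))$ to the edges of $R^a$
inside $V_i\cap Z_g$. By the sampling estimates, the weighted degrees are $1$
plus noise and the graph is $\ep_1^8$-rich. Lemmas~\ref{lem:norm}
and~\ref{lem:rich} turn this into a well connected fractional perfect matching.
The total weight on an edge is $O(\ep_2/\ep_1^2)$. So Lemma~\ref{lem:round}
gives edge-disjoint perfect matchings of all the sets $V_i\cap Z_g$, which we
fix. \emph{Every color in group $g$ now needs a perfect matching of the same set
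$V\setminus Z_g$.}

Let $G'$ be $G$ with these matchings, $J$ and $S$ removed. We may assume that the
zones and the removed edges are $O(\ep_1)$-thin, and that $S$ is
$O(\ep_5)$-thin. The constant weight $r/((1-\ep_1)(k+1))$ on $G-Z_g$ has degrees
$r(1+\text{noise})$. Restricting it to $G'$ adds an error of norm
$O(\ep_1r/D)$. Hence there are weights $\omega_g=(1+o(1))r/D$ on $G'-Z_g$ whose
degrees are exactly~$r$.

Let $c(y)$ be the number of special colors having $y$ as a hole, and let
$\omega=\one_{G'}-\sum_g\omega_g$. Then
\[
\partial\omega-\frac{|I|}D\,\partial\one_G
=\partial\Bigl(\frac sD\one_G-\one_{J\cup S}\Bigr)
+\bigl(c-3r(1-\theta_0)\bigr)\one_Y+O(1)\one_P .
\]
We may assume that the sum of the last two terms is $O((s+1)\log^2n)$, with wide
averages $O((s+1)n^{-2})$. This follows by exposing the zones and then the
coins, since the zone of one vertex affects the expected number of holes by
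$O(s)$. The right side therefore has norm $O(\ep_5)$.

So a change of $O(\ep_5)$ in $\omega$ on $G'$ makes the degrees of $\omega/|I|$
exactly $1$ on $X$ and $\theta_0$ on~$Y$. Deleting the negligible set $P_i$ and
correcting the resulting noise gives weights $w_i$ satisfying (W1) and (W2),
with
\begin{equation}\label{eq:share}
m(e)=1-\sum_g\omega_g(e)+O(\ep_5)\qquad(e\in G').
\end{equation}
Every edge misses some zone, so $\sum_g\omega_g(e)\ge\ep_2$ on $G'$. Thus (W3)
holds as well.

\subsection*{Stopping the ordinary chains}

We now perform a second experiment, with fresh randomness. If the layer is not
tight, stop each open chain independently with probability $1-\theta$.

In a tight layer with $j>0$ we must also ensure that every $y$ is a hole at
least $j$ times, because it has only $t-j$ edges. Divide $I$ into $j$ nearly
equal blocks, and treat each block, of size $B$ say, as follows.
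\begin{enumerate}
\item Each vertex on level $k+1$ stops a uniformly random open chain of the
block that ends there.
\item Each vertex on level $n-k-1$ that is not yet a hole in this block does the
same.
\item Each open chain of the block is also stopped by an independent coin, whose
bias makes its total probability of being stopped exactly $1-\theta$.
\end{enumerate}
A vertex acts in step 2 with probability at most $1/e+o(1)$. So steps 1 and 2
stop a given chain with probability at most $1.37/B$. On the other hand,
$1-\theta\ge(s+j)/D\ge1.49/B$. The coins in step 3 therefore exist and have bias
at least $0.1/B$. In both the tight and the other layers, we adjust the coins to
get the exact number of stopped chains.

The dependence in this rule is harmless. Give the chains values $a\in[0,1]$, and
consider the total value of the stopped chains. Compared with no choice, a
choice in step 1 changes its conditional mean by at most the value of the chosen
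chain plus the mean value of the chains of the block with the same upper end.
Exposing the three steps in order thus gives increments $O(1)$ and total
variance
\begin{equation}\label{eq:var}
O\Bigl((1-\theta)\sum a\Bigr).
\end{equation}
The degree sums in the sampling estimates are linear in the holes, so those
estimates remain valid if we expose the holes first. The same is true of
richness, because in a tight layer we may assume that the holes of each color are
$o(1)$-thin.

For $i\in I$, put each vertex of $V_i$ into a \emph{core} $C_i$ with probability
$\ep_7$. Label each edge with $m(e)>0$ as \emph{main} with probability $m(e)$, or
put it into one of three sets $Q^0,Q^1,Q^2$ with probability $\ep_6$ each. In a
tight layer there are three further alternatives: the edge joins $E_g$ with
probability $(1-\ep_4)\omega_g(e)$. By \eqref{eq:share}, all these probabilities
then sum to a number in $[1-\ep_4,1]$. In a tight layer we also mark each edge as
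\emph{loose}, independently, with probability~$\ep_3$.

\subsection*{Matching the ordinary colors}

For each main edge $e=xy$ and each $i\in I$ with $x,y\in V_i\setminus C_i$, form
the triple $\{(x,i),(y,i),e\}$ and give it weight
\[
\frac{w_i(e)}{\theta(1-\ep_7)m(e)}.
\]
Let $d_i(v)$ be the total weight at $(v,i)$. By (W2) and the sampling estimates,
we may assume that $1-d_i$ is noise on $V_i\setminus C_i$. We may also assume
that the weight at each main edge is $1-\ep_7+O(n^{-1/4})$.

Lemma~\ref{lem:nibble} gives edge-disjoint partial matchings. By including the
relevant indicator functions, we ensure that the unused main edges are
$O(\ep_7)$-thin, and that each $v$ belongs to $O(\ep_8n)$ uncovered points
$(v,i)$. We include some further functions in a moment.

Fix $i\in I$ and $a\in\{0,1,2\}$. Put $N=V_i\setminus C_i$, and let $\ell$ be the
indicator of the uncovered vertices of~$N$. For edges $e\in Q^a$ put
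$\hat w(e)=w_i(e)/(\theta\ep_6\ep_7)$, which is at most $n^{-0.99}$. Let $u_0$ be
the restriction of $\hat w$ to edges inside~$C_i$. For a function $f$ on $N$, let
$[f]$ be the edge function that equals $f(v)\hat w(e)$ when $e\in Q^a$ joins
$v\in N$ to $C_i$, and is zero otherwise. Consider the weighting
\[
u=\kappa u_0+[\ell],\qquad \kappa=1-(1-\zeta)(1-\ep_7)/\ep_7=1-o(1).
\]
Define $\ell'$ on $N$ by $\ell=(1-\zeta)+\zeta(1-d_i)+\ell'$. The error in the
degrees of $u$ is
\begin{align*}
\one_{C_i}+\ell-\partial u
={}&\bigl(\one_{C_i}+(1-\zeta)\one_N-\partial(\kappa u_0+(1-\zeta)[\one_N])\bigr)\\
&+\zeta(1-d_i)\one_N+\bigl(\ell'-\partial[\ell']\bigr)-\zeta\,\partial[1-d_i].
\end{align*}
The first term is noise by the sampling estimates, since $\kappa$ was chosen to
make its mean zero. The second term is noise too.

For the third term, note that Lemma~\ref{lem:nibble} bounds precisely the linear
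forms in~$\ell'$. At $v\in N$ the term equals
$\ell'(v)(1-\partial[\one_N](v))=O(n^{-1/4})$. At a core vertex it is a form with
at most $n$ coefficients, each at most $n^{-0.99}$, so the lemma makes it
$O(n^{-0.44})$. Its sum over the $N'=\Omega(n^{10})$ vertices of a wide average is
a form with bounded coefficients of total size $O(n^{0.01}N')$. The lemma,
applied to the positive and negative parts, makes this sum
$O(n^{0.06}\sqrt{N'})$. All these coefficients are known before the lemma is
applied. So the third term is noise.

The fourth term has norm $O(n^{-1.24})$. Now rescale $u$ at each uncovered vertex
of $N$ to make its degree exactly~$1$. This changes edge weights by
$O(n^{-1.24})$. The remaining error is supported on $C_i$, is balanced because
$|V_i\cap X|=|V_i\cap Y|$, and has norm $O(n^{-6/5})$.

We may assume that the support of $u_0$ is $\ep_7^4$-rich.
Lemma~\ref{lem:rich} then gives a well connected fractional perfect matching,
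supported on $Q^a$, of all the vertices of $V_i$ still unmatched. We may assume
that each edge lies inside at most $2\ep_7^2n$ cores, so its total weight over
all colors is
\[
O\Bigl(\frac{\ep_7^2+\ep_8}{\theta\ep_6\ep_7}\Bigr)\le\ep_7^{1/2}.
\]
Lemma~\ref{lem:round} completes the matchings of all the ordinary colors. If the
layer is not tight, we are done.

\subsection*{Finishing a tight layer}

We first choose the edges that no color will use. They must have degree $s$ at
each $x\in X$ and degree $u(y)$ at each $y\in Y$, where $u(y)\ge0$ is the number of
holes at $y$ minus~$j$. These degrees are balanced, since each color has
$|Y|-|X|$ holes. In the starting layer they all vanish, so suppose that $s\ge1$.

Give each edge $xy\in S$ the weight $u(y)/(\ep_5(k+1))$. We may assume that
$u(y)=O(s\log^2n)$, so these weights are $o(1)$. Up to negligible changes, the
expected degree at $x$ is $D(t(1-\theta_0)-j)/(k+1)=s$. We may assume that the
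error in the degrees is $s$ times noise. For the ordinary holes this follows from
\eqref{eq:var}. For the special holes it follows by exposing zones and coins as
before, and the set $S$ is exposed last.

At any $y$, a given block has two successful coins in step 3 with probability at
least $0.004$. So with probability at least $0.003$, independently for different
$y$, the coins alone force $u(y)\ge s/1000$. We may thus assume that the edges of
$S$ between $X$ and these vertices form an $\ep_5^5$-rich graph.

The last two paragraphs concern both experiments. This causes no difficulty,
since the rule for ordinary holes does not depend on the first experiment. By
Markov's inequality, we may assume in the first experiment that the bad events
just considered remain conditionally unlikely.

Lemma~\ref{lem:rich} corrects the degrees by changes of size
$O(\ep_5^{-20}sn^{-6/5})=o(s/n)$ on the rich graph, so all weights stay in
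$[0,1]$. Integrality gives the required subgraph of~$S$.

Remove this subgraph, $J$, and all matchings found so far. The remaining graph
$F$ has degree exactly $r\cdot\#\{g:v\notin Z_g\}$ at each vertex~$v$. It consists
of $E_1\cup E_2\cup E_3$ and a set $F'$ of unlabeled edges, unused main edges, and
edges of $S\cup Q^0\cup Q^1\cup Q^2$. We may assume that $F'$ is $O(\ep_4)$-thin
and that the loose edges are $O(\ep_3)$-thin. We shall split $F$ into $r$-regular
graphs $F_g$ on the sets $V\setminus Z_g$.

Let $H_3$ be the graph on $V\setminus Z_3$ formed by the loose edges of
$E_1\cup E_2\cup E_3$ that do not join $Z_1$ to~$Z_2$. Give these edges the weight
$\omega_3/(\omega_1+\omega_2+\omega_3)\in[0.3,0.6]$. Give weight $1$ to the other
edges of $E_3$, and to the edges of $F'$ that join $Z_1$ to~$Z_2$. Give weight $0$
to everything else.

Apart from $F'$, this is a weighting with independent entries and mean
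$(1-\ep_4)\omega_3$. By the sampling estimates (applied after division by $D$) and
Lemma~\ref{lem:norm}, its degrees differ from $r\one_{V\setminus Z_3}$ by a
function of norm $O(\ep_4)$. We may assume that $H_3$ is $\ep_3^5$-rich. So
Lemma~\ref{lem:rich} corrects the degrees by changes of size
$O(\ep_3^{-20}\ep_4)=o(1)$ on~$H_3$. Integrality gives $F_3$, and $F_3$ contains
every edge of $F$ between $Z_1$ and~$Z_2$.

In $F-F_3$, give weight $1$ to the edges meeting $Z_1$. Let $H_2$ be the graph on
$V\setminus(Z_1\cup Z_2)$ formed by the edges of $E_1\cup E_2$ that are not loose.
Give these the weight $\omega_2/(\omega_1+\omega_2)=\frac12+o(1)$, and give weight
$0$ to everything else. The degrees are exactly $r$ on $Z_1$ and $0$ on~$Z_2$.

Outside $F'$ and the loose edges, this weighting agrees with one that has
independent entries and mean $(1-\ep_4)\omega_2$. So its degrees differ from
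$r\one_{V\setminus Z_2}$ by a function of norm $O(\ep_3)$ supported on $V(H_2)$. We
may assume that $H_2$ is $\ep_2^5$-rich, and Lemma~\ref{lem:rich} and integrality
give~$F_2$. What is left of $F$ is $r$-regular on $V\setminus Z_1$, and we take it
as~$F_1$.

By K\"onig's theorem, $F_g$ is the union of $r$ perfect matchings of
$V\setminus Z_g$, one for each color in group~$g$. This finishes the layer, and
Theorem~\ref{thm:main} follows by induction. \qed

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th
ed., Wiley, 2016.

\bibitem{BTK} N. G. de Bruijn, C. van Ebbenhorst Tengbergen and D. Kruyswijk, On
the set of divisors of a number, \emph{Nieuw Arch. Wiskunde} (2) 23 (1951).

\bibitem{CCKMW} R. J. Chapman, T. Y. Chow, A. Khetan, D. P. Moulton and R. J.
Waters, Simple formulas for lattice paths avoiding certain periodic staircase
boundaries, \emph{J. Combin. Theory Ser. A} 116 (2009).

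\bibitem{DJMS} K. D\"aubel, S. J\"ager, T. M\"utze and M. Scheucher, On
orthogonal symmetric chain decompositions, arXiv:1810.09847.

\bibitem{DM} A. Dvoretzky and Th. Motzkin, A problem of arrangements,
\emph{Duke Math. J.} 14 (1947).

\bibitem{ES} P. Erd\H os and J. Spencer, Lopsided Lov\'asz local lemma and Latin
transversals, \emph{Discrete Appl. Math.} 30 (1991).

\bibitem{Fr} D. A. Freedman, On tail probabilities for martingales, \emph{Ann.
Probab.} 3 (1975).

\bibitem{GK} C. Greene and D. J. Kleitman, Strong versions of Sperner's theorem,
\emph{J. Combin. Theory Ser. A} 20 (1976).

\bibitem{GJMSW} P. Gregor, S. J\"ager, T. M\"utze, J. Sawada and K. Wille, Gray
codes and symmetric chains, arXiv:1802.06021.

\bibitem{HaS} D. G. Harris and A. Srinivasan, A constructive Lov\'asz local
lemma for permutations, \emph{Theory Comput.} 13 (2017).

\bibitem{HS} P. Hersh and A. Schilling, Symmetric chain decomposition for cyclic
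quotients of Boolean algebras and relation to cyclic crystals, \emph{Int. Math.
Res. Not.} (2013).

\bibitem{JS} M. Jerrum and A. Sinclair, Approximating the permanent, \emph{SIAM
J. Comput.} 18 (1989).

\bibitem{Kahn} J. Kahn, A linear programming perspective on the
Frankl--R\"odl--Pippenger theorem, \emph{Random Structures Algorithms} 8 (1996).

\bibitem{Kar} D. R. Karger, Random sampling in cut, flow, and network design
problems, \emph{Math. Oper. Res.} 24 (1999).

\bibitem{MMN} A. Merino, T. M\"utze and Namrata, Kneser graphs are Hamiltonian,
\emph{Proc. 55th ACM Symposium on Theory of Computing} (2023).

\bibitem{Pi} O. Pikhurko, On edge decompositions of posets, \emph{Order} 16
(1999).

\bibitem{Ra} G. N. Raney, Functional composition patterns and power series
reversion, \emph{Trans. Amer. Math. Soc.} 94 (1960).

\bibitem{Ro} V. R\"odl, On a packing and covering problem, \emph{European J.
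Combin.} 6 (1985).

\bibitem{SK} J. Shearer and D. J. Kleitman, Probabilities of independent choices
being ordered, \emph{Stud. Appl. Math.} 60 (1979).

\bibitem{Sp} H. Spink, Orthogonal symmetric chain decompositions of hypercubes,
arXiv:1706.08545.

\end{thebibliography}

\end{document}
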